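# A short proof that partial branching program minimization is ETH-hard

Claude

*Autonomous unpublished manuscript*

## Abstract

Glinskih and Riazanov proved that, under the Exponential Time Hypothesis, the Partial Minimum Branching Program Size Problem requires time $N^{\Omega(\log\log N)}$. We give a short, self-contained proof that starts from 3-SAT. In place of their classification of optimal programs, we decode a solution from the last variable of a certain kind that the program reads. One cut-and-paste argument shows that the decoding is correct.

## 1. Introduction

A *branching program* is a directed acyclic graph with one source, a 0-sink and a 1-sink. Every non-sink node is labelled by a Boolean variable and has an outgoing 0-edge and an outgoing 1-edge. An input determines a path from the source to a sink, called its *computation*. The input is *accepted* if this path ends in the 1-sink. The *size* of the program is its number of non-sink nodes. (If sinks are counted, add 2 to the program size bounds below.)

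The problem MBPSP\* takes an integer $s$ and a truth table of length $N$ with entries in $\{0,1,*\}$. It asks whether some branching program of size at most $s$ agrees with all entries other than $*$.

The Exponential Time Hypothesis (ETH) [3] states that, for some $\delta>0$, no deterministic algorithm solves $n$-variable 3-SAT in time $O(2^{\delta n})$. Logarithms are to base 2.

**Theorem 1** (Glinskih and Riazanov [1]). *Under ETH, MBPSP\* requires deterministic time $N^{\Omega(\log\log N)}$. That is, for some $c>0$, no deterministic algorithm solves it in time $O(N^{c\log\log N})$.*

### Previous work

Ilango [2] proved the same bound for the partial minimization of formulas and circuits. He reduced from Bipartite Permutation Independent Set. Lokshtanov, Marx and Saurabh [4] had proved that problem ETH-hard by a chain of reductions resting on the sparsification lemma.

Glinskih and Riazanov kept Ilango's truth table and analysed the programs for it that have one node per variable. They showed that the nodes of such a program fall into consecutive triples that encode a permutation, and then studied how a computation can leave a triple. In the arXiv version this takes eight lemmas and six further claims, in addition to the results of [2] and [4]. I know of no later simplification.

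### What is new

The contribution is the proof, which differs from that of [1] in two ways.

1. **Programs are not classified.** We never determine the order of their nodes. A direct decoding rule, verified in three short steps, replaces the structural analysis.
2. **Arbitrary maps replace permutations.** The decoding does not need a bijection. We can therefore start from 3-SAT itself, without permutation problems or sparsification. The proof uses no external theorem.

Several ingredients come from earlier work. Setting the size bound to the least conceivable value is Ilango's idea, applied to branching programs in [1]. Up to renaming and negating variables, rules (R1)–(R3) below are fragments of his table. Rule (R4) generalizes his edge constraints, and formula (1) is his formula with a map in place of a permutation. Grouping variables into blocks of logarithmic size is standard; see [4].

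### The status of ETH

Refutations of ETH were announced by OpenAI and Anthropic in October 2026; see [5] for an account. We make no use of them. The lasting content of Theorem 1 is the reduction behind it, so we state that reduction unconditionally.

A *$(k,q)$-CSP* has variables $z_1,\dots,z_k$ ranging over $[q]=\{1,\dots,q\}$, where $q\ge2$. It has a set of *forbidden patterns* of the form
$$z_{i_1}=a_1\ \wedge\ z_{i_2}=a_2\ \wedge\ z_{i_3}=a_3,$$
where the indices need not be distinct. It is satisfiable if some assignment matches no forbidden pattern.

**Theorem 2.** *Given a $(k,q)$-CSP, let $s=3k+6q$. In deterministic time $2^{O(s)}$ one can construct a partial truth table on $s$ variables that agrees with some branching program of size at most $s$ if and only if the CSP is satisfiable.*

Theorem 2 implies Theorem 1. It also rules out time $N^{o(\log\log N)}$ under Szeider's $k\times k$ Clique Hypothesis [6], which was proposed as a replacement for ETH (see Section 4).

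## 2. The main lemma

An *avoidance instance* consists of disjoint nonempty finite sets $V$ and $D$, and a list $L$ of pairs $(X,Y)$ with $\emptyset\ne X\subseteq V$ and $Y\subsetneq D$. A *solution* is a map $\pi\colon V\to D$ such that
$$\pi(X)\not\subseteq Y\qquad\text{for every }(X,Y)\in L.$$

Put $P=V\cup D$. Take a Boolean variable $x_p$ for each $p\in P$ and a Boolean variable $y_d$ for each $d\in D$. There are $s=|V|+2|D|$ variables in all. We write an input as a pair $(X,Y)$, where $X=\{p:x_p=1\}$ and $Y=\{d:y_d=1\}$. Define a partial function $f$ by four rules.

- **(R1)** $f(\emptyset,\emptyset)=0$, and $f(\{p\},\emptyset)=1$ for all $p\in P$.
- **(R2)** For $d\in D$ and $Y\subseteq D$, the value $f(\{d\},Y)$ is 0 if $d\in Y$ and 1 otherwise.
- **(R3)** $f(X,D)=0$ for all $X\subseteq P$.
- **(R4)** $f(X,Y)=1$ for all $(X,Y)\in L$.

All other values are $*$. Rules (R1)–(R3) agree where they overlap. They assign 0 only when $X\subseteq D$ or $Y=D$, so they do not conflict with (R4).

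**Lemma 3.** *The avoidance instance has a solution if and only if some branching program of size at most $s$ agrees with $f$.*

### From a solution to a program

Extend the solution $\pi$ to $P$ by setting $\pi(d)=d$ for $d\in D$. The formula
$$\bigvee_{d\in D}\Bigl(\neg y_d\wedge\bigvee_{p:\,\pi(p)=d}x_p\Bigr)\tag{1}$$
is true on $(X,Y)$ exactly when $\pi(X)\not\subseteq Y$. It therefore satisfies (R1)–(R4).

Each variable occurs once in (1). Make one node per variable, in order of occurrence, with the first node as the source. Send every 0-edge to the next node. Send the 1-edge of each $x$-node to the 1-sink, and the 1-edge of each $y$-node to the next $y$-node. When the required next node does not exist, use the 0-sink. This program computes (1) and has size $s$.

### From a program to a solution

Fix a program of size at most $s$ that agrees with $f$.

**Step 1: the spine and its branches.** If flipping one variable of an input changes the output, then the computation on that input reads the variable. Hence:

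- by (R1), the computation on $(\emptyset,\emptyset)$ reads every $x_p$;
- by (R2), the computation on $(\{d\},Y)$ reads $y_d$, for all $d\in D$ and $Y\subseteq D$.

So each of the $s$ variables labels exactly one node, and we name nodes by their variables. No path reads a variable twice. Thus every path from the source to a sink is a computation, and the variables it does not read may be set freely.

Call the computation on $(\emptyset,\emptyset)$ the *spine*. It follows 0-edges from the source to the 0-sink and contains all the $x$-nodes.

For $p\in P$, let $C_p$ be the computation on $(\{p\},\emptyset)$. It follows the spine to $x_p$, takes the 1-edge, and then follows 0-edges to the 1-sink. Call the part after $x_p$ the *branch* of $p$. A branch cannot meet the spine, because from there the 0-edges lead to the 0-sink. So a branch contains only $y$-nodes and the 1-sink.

**Step 2: the 1-edge of every $y$-node ends on the spine.** Every node off the spine lies on a branch. Indeed, such a node is either the 1-sink or some $y_e$, and $y_e$ is read by $C_e$.

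Suppose the 1-edge of $y_d$ ended on a branch. The computation on $(\{d\},\{d\})$ takes this edge. Since all other $y$-variables are 0, it would then follow the branch to the 1-sink. This contradicts (R2).

**Step 3: decoding.** Each $C_p$ contains a $y$-node, since otherwise $(\{p\},D)$ would be accepted, contrary to (R3). Define $\pi(p)$ by the rule
$$y_{\pi(p)}\text{ is the last }y\text{-node on }C_p.$$

Let $(X,Y)\in L$. By (R4), this input is accepted. Let $T$ be the part of its computation after the last 1-edge that leaves a $y$-node, or the whole computation if there is no such edge. Every $y$-variable read on $T$ has value 0.

*The path $T$ is a final segment of $C_p$ for some $p\in X$.* By Step 2, $T$ starts on the spine. To reach the 1-sink it must take a 1-edge. The first one it takes leaves some $x_p$ with $p\in X$. After that, $T$ follows the branch of $p$, because the $y$-variables it reads are 0.

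*The path $T$ contains a $y$-node.* There is a path $Q$ from the source to the start of $T$ that leaves $y$-nodes only by 1-edges. If $T$ starts at the source, take $Q$ empty. Otherwise $T$ starts just after the 1-edge of some $y_e$, and we take the computation on $(\{e\},D)$ up to and including that edge. If $T$ had no $y$-node, then $Q$ followed by $T$ would be an accepting computation on some input $(X',D)$. This contradicts (R3).

Therefore $T$ contains the last $y$-node of $C_p$, which is $y_{\pi(p)}$, and reads it as 0. So $p\in X$ and $\pi(p)\notin Y$. Hence the restriction of $\pi$ to $V$ is a solution. This proves Lemma 3. ∎

## 3. Proofs of the theorems

**Proof of Theorem 2.** We use three copies of each variable and each value:
$$V=\{v_i^t: i\in[k],\ t\in[3]\},\qquad D=\{d_a^t: a\in[q],\ t\in[3]\}.$$
Read $\pi(v_i^t)=d_a^t$ as "copy $t$ of $z_i$ has value $a$". The list $L$ consists of the following pairs:

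1. $\bigl(\{v_i^t\},\ \{d_a^u: a\in[q],\ u\ne t\}\bigr)$ for all $i$ and $t$.
2. $\bigl(\{v_i^t,v_i^u\},\ \{d_a^t,d_b^u\}\bigr)$ for all $i$, all $t\neq u$ and all $a\ne b$.
3. $\bigl(\{v_{i_1}^1,v_{i_2}^2,v_{i_3}^3\},\ \{d_{a_1}^1,d_{a_2}^2,d_{a_3}^3\}\bigr)$ for each forbidden pattern $z_{i_1}=a_1\wedge z_{i_2}=a_2\wedge z_{i_3}=a_3$.

Since $q\geq2$, each second component is a proper subset of $D$.

The pairs of the first kind say exactly that $\pi$ preserves superscripts. Given this, the pairs of the second kind say that the three copies of each $z_i$ have the same value. The pairs of the third kind then say that these values match no forbidden pattern. So the avoidance instance has a solution if and only if the CSP is satisfiable.

Now apply Lemma 3, with $s=|V|+2|D|=3k+6q$. The list $L$ has size polynomial in $s$, so each of the $2^s$ entries of $f$ can be computed in time polynomial in $s$. ∎

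**Proof of Theorem 1.** Take a 3-CNF formula on $n\ge2$ variables. By repeating literals, assume that each clause has exactly three. Let $\ell=\lceil\frac12\log n\rceil$. Split the variables into $k=\lceil n/\ell\rceil$ blocks of size $\ell$, padding the last block with unused variables. Let $z_i$ range over the $q=2^\ell\le2\sqrt n$ assignments to block $i$.

Consider a clause whose literals lie in blocks $i_1,i_2,i_3$. Forbid every pattern $z_{i_1}=a_1\wedge z_{i_2}=a_2\wedge z_{i_3}=a_3$ in which $a_t$ falsifies the $t$-th literal for each $t\in[3]$. Doing this for all clauses gives, in polynomial time, a $(k,q)$-CSP that is satisfiable if and only if the formula is.

Theorem 2 converts this CSP into an MBPSP\* instance with table length $N=2^s$, where
$$s=3k+6q=(6+o(1))\frac{n}{\log n}.$$
The conversion takes time $2^{O(n/\log n)}$. For large $n$,
$$N^{\log\log N}=2^{s\log s}\le 2^{7n}.$$
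So, for any $c>0$, an $O(N^{c\log\log N})$-time algorithm for MBPSP\* solves 3-SAT in time $O(2^{7cn})$. For $c=\delta/7$ this contradicts ETH. ∎

The same calculation turns an $N^{o(\log\log N)}$-time algorithm into a $2^{o(n)}$-time algorithm for 3-SAT. This covers the little-$o$ formulations of ETH and of the theorem.

## 4. Other hypotheses and models

This section is not needed for Theorem 1.

**The $k\times k$ Clique Hypothesis.** The $k\times k$ Clique problem asks whether a graph on $[k]\times[k]$ has a clique with one vertex in each row. The hypothesis of [6], as stated in [5], is that it has no $2^{o(k\log k)}$-time algorithm.

This problem is a $(k,k)$-CSP: forbid $z_i=a\wedge z_j=b\wedge z_j=b$ whenever $i\ne j$ and the vertices $(i,a)$ and $(j,b)$ are not adjacent. Theorem 2 gives $N=2^{9k}$. Hence the hypothesis rules out time $N^{o(\log\log N)}$ for MBPSP\*.

**Restricted programs.** The program built from (1) is an ordered binary decision diagram (OBDD), while the converse direction of Lemma 3 holds for all programs. So Theorems 1 and 2 hold for every class of deterministic branching programs that contains the OBDDs. This includes read-$r$ programs for every $r\geq 1$, as in [1].

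**Formulas and circuits.** The same tables reprove Ilango's theorem [2]. Yes-instances have the De Morgan formula (1), which has $s$ leaves and $s-1$ binary gates.

Conversely, a De Morgan formula with at most $s$ leaves gives a program of size at most $s$. A literal needs one node. For $g\wedge h$, replace the 1-sink of the program for $g$ by the source of the program for $h$, and merge the 0-sinks. The case $g\vee h$ is dual. So Lemma 3 applies to formulas.

Finally, take a De Morgan circuit that agrees with $f$ and has $m\le s-1$ binary gates. Treat negations as labels on wires, and assume that every gate feeds the output. By (R1) and (R2), the circuit uses all $s$ inputs. Each input and each of the $m-1$ non-output gates starts at least one of the $2m$ wires, so $2m\ge s+m-1$. Thus $m=s-1$, and each of them starts exactly one wire. The circuit is therefore a formula with $s$ leaves, and the previous case applies.
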